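\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Higher order Whitehead products and Diophantine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sets are higher order Whitehead products. Rationally, if the transferred $L_\infty$ brackets $\ell_j$ vanish for $j<r$, the nonempty products of orders $r$, $r+1$ and $r+2$ are exactly the points, the affine subspaces and the images of quadratic maps. Those of any higher order are exactly the Diophantine sets. Integrally, a single smooth projective variety contains every recursively enumerable set of integers as a fifth order Whitehead product, and the triviality of fourth order products is undecidable.
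\end{abstract}

\section{Introduction}

Let $n_1,\dots,n_k\ge2$ have sum $N$, and let $W\subset T\subset P$ be the wedge, the fat wedge and the product of the spheres $S^{n_1},\dots,S^{n_k}$. The top cell of $P$ is attached by a map $\omega\colon S^{N-1}\to T$. Classes $x_i\in\pi_{n_i}(X)$ determine a map $W\to X$, and Porter \cite{Porter} defined their \emph{$k$th order Whitehead product} to be
$$
[x_1,\dots,x_k]_W=\{g\circ\omega \mid g\colon T\to X\text{ extends this map}\}\subset\pi_{N-1}(X).
$$
The product is \emph{defined} if this set is nonempty, and \emph{trivial} if it contains $0$. These operations describe cell attachments in configuration spaces \cite{Sal} and maps between polyhedral products \cite{AP,GT}. They also obstruct formality of Lie models \cite{BM}. In each of these uses one has to know what the set contains. For $k=2$ it is a single element, and for $k=3$ it is empty or a coset \cite{Hardie}.

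Rationally, a simply connected space is described by a differential graded Lie algebra (DGL) $L$, or by the $L_\infty$ structure $\{\ell_j\}$ transferred to its homology $H$. Belch\'\i, Buijs, Moreno-Fern\'andez and Murillo \cite{BBMM} asked when Whitehead products can be read off from this structure. They showed that any element of $[x_1,\dots,x_k]_W$ agrees with $\pm\ell_k(x_1,\dots,x_k)$ modulo the images of lower brackets, and agrees with it exactly if the transfer is adapted to that element. They also proved that a defined product contains $\pm\ell_k(x_1,\dots,x_k)$ whenever $\ell_j=0$ for $j\le k-2$.

Our aim is to find out what happens in all the remaining cases. A subset of $R^m$, with $R=\bz$ or $\bq$, is \emph{Diophantine} if it is a coordinate projection of the set of solutions in $R$ of a finite system of polynomial equations with integer coefficients. We obtain a complete classification (see Theorem \ref{rational}).

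\begin{theorem}\label{A}
Let $2\le r\le k$, and consider reduced DGL's with homology of finite type on which $\ell_j=0$ for $j<r$. The subsets of $\bq^m\cong H_{N-2}$ which occur as $k$th order Whitehead products in such DGL's are exactly:
\begin{itemize}
\item[\rm(i)] the points, if $k=r$;
\item[\rm(ii)] the empty set and the affine subspaces, if $k=r+1$;
\item[\rm(iii)] the empty set and the images of polynomial maps $\bq^p\to\bq^m$ of degree at most two, if $k=r+2$;
\item[\rm(iv)] the Diophantine sets, if $k\ge r+3$.
\end{itemize}
All of these occur in models of elliptic spaces.
\end{theorem}

The case $r=2$ puts no condition on the DGL. The hypothesis of \cite{BBMM} is $k\le r+1$, and there triviality is a question of linear algebra. As soon as $k=r+2$, deciding triviality is equivalent to Hilbert's tenth problem over $\bq$ (Corollary \ref{h10}).

On a compact K\"ahler manifold every defined higher Massey product in rational cohomology contains zero \cite{DGMS}. Whitehead products behave in the opposite way, and over the integers one variety suffices to produce every possible set (see Theorem \ref{variety} and Corollary \ref{universal}).

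\begin{theorem}\label{B}
Let $k\ge5$ and $m\ge1$. There exist a simply connected smooth complex projective variety $X$, homotopy classes $x_0,x_1,\dots,x_k$ in $X$ and a subgroup $\bz^m\subset\pi_{N-1}(X)$ such that the sets
$$
[x_1+cx_0,x_2,\dots,x_k]_W,\qquad c\in\bz,
$$
are precisely the recursively enumerable subsets of $\bz^m$.
\end{theorem}

This is optimal, because a Whitehead product in a finite complex is always recursively enumerable. We also show that, in suitable fixed projective varieties, no algorithm decides whether a fourth order product is trivial or whether a fifth order product is defined (Corollary \ref{undecidable}).

Several ingredients come from earlier work. The first step, Proposition \ref{formula}, is the $L_\infty$ form of the description of Whitehead products by defining systems; see \cite{Allday,Retakh,Tanre} and, more recently, \cite{Naito}. That the product in Theorem \ref{A}(i) is a single point is due to Andrews and Arkowitz \cite{AA}. Computing Whitehead products from the classifying map of a principal fibration goes back to Porter \cite{Porter2}. The idea of encoding quadratic Diophantine equations in homotopy theory is taken from \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'\i nek and Wagner \cite{CKMVW}. They proved that the extension problem for maps is undecidable, both for a fixed target and for a fixed source pair. Manin \cite{Manin} studied how this depends on the target, and Lechuga and Murillo \cite{LM} encoded hard combinatorial problems in Sullivan algebras. What is new here is the exact list of sets in each order, the location of the thresholds, and the realization in projective varieties.

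We end with a DGL for which no choice of transferred structure detects all the fourth order products at once, although each of the products concerned is a single point.

\section{Preliminaries}

We refer to \cite{FHT} for rational homotopy theory and to \cite{LV} for $L_\infty$-algebras. Vector spaces are rational. Our DGL's are \emph{reduced}, that is, concentrated in positive degrees, and have homology of finite type.

An $L_\infty$ structure on a graded vector space $M$ is a differential $\delta$ on the cofree cocommutative coalgebra $\Lambda sM$. It is determined by its components
$$
h_j=\pr\circ\,\delta\colon\Lambda^jsM\to sM,
$$
where $\pr$ is the projection onto $sM$. Up to suspensions and signs, $h_j$ is the bracket $\ell_j$. For a DGL $L$ the resulting differential graded coalgebra (DGC) is the Quillen chain coalgebra $\mathcal C(L)$.

The homotopy transfer theorem \cite{LV}, in the form recalled in \cite[\S2]{BBMM}, gives an $L_\infty$ structure on $H=H(L)$ with $h_1=0$, together with DGC morphisms
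\begin{equation}\label{transfer}
\mathcal I\colon(\Lambda sH,\delta)\to\mathcal C(L),\qquad \mathcal Q\colon\mathcal C(L)\to(\Lambda sH,\delta)
\end{equation}
whose linear parts induce the identity of $H$. This structure is unique up to isomorphism, so the condition that $\ell_j=0$ for $j<r$ does not depend on any choice.

The dual of $(\Lambda sH,\delta)$ is the minimal Sullivan model $(\Lambda V,d)$ of the space modeled by $L$, with $V$ dual to $sH$. Up to isomorphism, every simply connected minimal Sullivan algebra of finite type arises in this way. The condition above then reads $dV\subset\Lambda^{\ge r}V$. The space is \emph{elliptic} if $V$ and $H(\Lambda V,d)$ are both finite dimensional.

Write $[k]=\{1,\dots,k\}$ and $n_I=\sum_{i\in I}n_i$ for $I\subset[k]$. The algebra $H^*(P)$ has generators $e_i$ of degree $n_i$ with $e_i^2=0$. The products $e_I=\prod_{i\in I}e_i$ form a basis, and $H^*(T)=H^*(P)/(e_{[k]})$. Let $C=H_*(P;\bq)$ be the dual coalgebra, with zero differential and dual basis $c_I$. The subcoalgebra $C'=H_*(T;\bq)$ is spanned by the $c_I$ with $I\ne[k]$.

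Quillen's construction $\mathcal L(C)$ is the free Lie algebra on the $u_I=s^{-1}c_I$, $I\neq\emptyset$, with the differential dual to the product. Up to the signs of the generators, $\mathcal L(C')\subset\mathcal L(C)$ is the model of $T\subset P$ given in \cite[\S V.2]{Tanre}, and $\partial u_{[k]}$ represents $\omega$. For $x_i\in H_{n_i-1}$, the set $[x_1,\dots,x_k]_W\subset H_{N-2}$ consists of the classes of the cycles $\phi(\partial u_{[k]})$, where $\phi\colon\mathcal L(C')\to L$ runs over the DGL morphisms such that $\phi(u_{\{i\}})$ represents $x_i$. If $L$ models $X$, this is the Whitehead product in the rationalization of $X$. The global sign of $\omega$ will play no role.

We use two facts on Diophantine sets \cite{Mat}. The first is Skolem's reduction: by introducing new variables for monomials, any polynomial system can be replaced by one of degree at most two without changing the projection of its solution set. The second is the theorem of Davis, Putnam, Robinson and Matiyasevich: a subset of $\bz^m$ is Diophantine if and only if it is recursively enumerable.

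Finally, let $Z$ be an even sphere, or one of $W$, $T$, $P$ with all $n_i$ even. The Chern character is then an isomorphism
\begin{equation}\label{bott}
\ch\colon\widetilde K(Z)\stackrel{\cong}{\longrightarrow}\widetilde H^*(Z;\bz)\subset\widetilde H^*(Z;\bq).
\end{equation}
For spheres this is Bott's integrality theorem \cite{Hus}. The case of $W$ follows by additivity, that of $P$ from the K\"unneth formula, and that of $T$ from the cofibration $T\to P\to S^N$. A complex vector bundle of rank greater than $\dim Z$ is determined by its class in $K(Z)$. Hence such a bundle is trivial exactly when its Chern character equals its rank.

\section{Higher order Whitehead products and Diophantine sets}

We begin by expressing the whole Whitehead product in terms of the transferred structure. Consider families $y=(y_J)$ with $y_J\in(sH)_{n_J}$, indexed by the nonempty proper subsets $J\subset[k]$. For $I\subset[k]$ put
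\begin{equation}\label{R}
R_I(y)=\sum_{j\ge2}\ \sum_{\{I_1,\dots,I_j\}}\varepsilon\,h_j(y_{I_1}\wedge\dots\wedge y_{I_j}).
\end{equation}
The inner sum runs over the unordered partitions of $I$ into $j$ nonempty blocks. The sign $\varepsilon$ is the Koszul sign given by $e_{I_1}\cdots e_{I_j}=\varepsilon e_I$.

\begin{proposition}\label{formula}
For any transferred structure on $H$, and up to a global sign,
$$
s[x_1,\dots,x_k]_W=\{R_{[k]}(y)\mid y_{\{i\}}=sx_i\text{ for all }i,\ \ R_I(y)=0\text{ for all }I\ne[k]\}.
$$
\end{proposition}

\begin{proof}
Let $D=(\Lambda sM,\delta)$ be the coalgebra of an $L_\infty$-algebra and let $f\colon C'\to D$ be a DGC morphism. By cofreeness, $f$ extends to a morphism of graded coalgebras $\tilde f\colon C\to D$, and $\tilde f(c_{[k]})$ is unique up to an element of $sM$.

The map $\delta\tilde f$ is a coderivation along $\tilde f$ which vanishes on $C'$. The reduced diagonal of $c_{[k]}$ lies in $C'\otimes C'$, so $\delta\tilde f(c_{[k]})$ is primitive. It is therefore a cycle of $(sM,h_1)$, and its class $o(f)$ does not depend on $\tilde f$. The elements $f(c_{\{i\}})$ are also primitive cycles; call their classes $o_i(f)$. If $\Phi\colon D\to D'$ is a DGC morphism, then $\Phi\tilde f$ extends $\Phi f$. Hence the linear part of $\Phi$ takes $o(f)$ to $o(\Phi f)$ and $o_i(f)$ to $o_i(\Phi f)$. Applying this to both morphisms in (\ref{transfer}), we see that the set
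\begin{equation}\label{obstructions}
\{o(f)\mid f\colon C'\to D,\ o_i(f)=sx_i\text{ for all }i\}\subset sH
\end{equation}
is the same for $D=\mathcal C(L)$ and for $D=(\Lambda sH,\delta)$.

Take first $D=\mathcal C(L)$. By the adjunction between $\mathcal L$ and $\mathcal C$, the morphisms $f$ correspond to the DGL morphisms $\phi\colon\mathcal L(C')\to L$. If $\tilde f(c_{[k]})$ is chosen with zero linear part, then $\delta\tilde f(c_{[k]})=\pm s\phi(\partial u_{[k]})$. Thus (\ref{obstructions}) is $\pm s[x_1,\dots,x_k]_W$.

Take now $D=(\Lambda sH,\delta)$. A morphism of graded coalgebras $f\colon C'\to D$ is freely determined by the elements $y_J=\pr f(c_J)$, through
$$
f(c_I)=\sum_{j\ge1}\ \sum_{\{I_1,\dots,I_j\}}\varepsilon\,y_{I_1}\wedge\dots\wedge y_{I_j}.
$$
It is a DGC morphism if and only if $\pr\delta f=0$. As $h_1=0$, this says that $R_I(y)=0$ for all $I\ne[k]$. The same computation gives $o(f)=R_{[k]}(y)$.
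\end{proof}

We shall also use the dual statement. The morphisms $f\colon C'\to(\Lambda sH,\delta)$ correspond to the morphisms of differential graded algebras
$$
\psi\colon(\Lambda V,d)\to(H^*(T;\bq),0).
$$
Lift $\psi$ to a morphism of graded algebras with values in $H^*(P;\bq)$, still denoted $\psi$. Up to a global sign, the value of $o(f)$ on $w\in V^{N-1}$ is then the coefficient of $e_{[k]}$ in $\psi(dw)$.

The next definition records the systems of equations that we can realize. In it, and in all the constructions below, we take
$$
n_i=2^{i+1}.
$$
The numbers $n_I$ are then pairwise distinct multiples of $4$, so that $H^{n_I}(P;R)=R\,e_I$.

\begin{definition}
Let $R$ be $\bz$ or $\bq$. A \emph{typed system} over $R$ consists of the following data.
\begin{itemize}
\item[(a)] Finitely many commuting variables $v$, each with a \emph{type} $J(v)$, which is a nonempty proper subset of $[k]$, and with degree $|v|=n_{J(v)}$. The variables whose type has one element are $a_1,\dots,a_k$, of types $\{1\},\dots,\{k\}$, and one more variable $a_0$, of type $\{1\}$.
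\item[(b)] Polynomials $\kappa_1,\dots,\kappa_b$ over $R$ in these variables, each with a type $I_\nu\subset[k]$, such that the types of the factors of each monomial of $\kappa_\nu$ form a partition of $I_\nu$. Those of type $[k]$ are $\kappa_1,\dots,\kappa_m$.
\end{itemize}
The system has \emph{order at least $r$} if every monomial has at least $r$ factors.

An \emph{assignment} with parameter $c\in R$ is a ring homomorphism $\psi$ from the polynomial ring to $H^*(P;R)$ such that
$$
\psi(a_i)=e_i\ \ (1\le i\le k),\qquad\psi(a_0)=c\,e_1,\qquad\psi(v)\in R\,e_{J(v)}.
$$
It is \emph{admissible} if $\psi(\kappa_\nu)=0$ for all $\nu>m$. Its \emph{value} is the vector in $R^m$ formed by the coefficients of $e_{[k]}$ in $\psi(\kappa_1),\dots,\psi(\kappa_m)$. We write $\Sigma_c(R)\subset R^m$ for the set of values of the admissible assignments.
\end{definition}

Since the $e_i$ square to zero, an unknown cannot be multiplied by itself. The following lemma gets around this by copying the unknowns from the pair $\{1,2\}$ to the disjoint pair $\{3,4\}$, passing through $\{1,3\}$.

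\begin{lemma}\label{encoding}
Let $r\ge2$ and $k\ge r+2$. Let $F\colon R^p\to R^m$ and $G\colon R^p\to R^l$ be polynomial maps of degree at most two, where $p\ge1$, and $l=0$ if $k=r+2$. There is a typed system of order at least $r$ such that, for all $c\in R$,
$$
\Sigma_c(R)=\{F(z)\mid z\in R^p,\ z_1=c,\ G(z)=0\}.
$$
\end{lemma}

\begin{proof}
For $1\le j\le p$ take variables $s_j$, $t_j$, $u_j$ of types $\{1,2\}$, $\{1,3\}$, $\{3,4\}$ respectively. Given $f=\sum f_{ij}z_iz_j+\sum f_jz_j+f_0$ and $4\le n\le k$, put
$$
f^{[n]}=\Bigl(\sum f_{ij}s_iu_j+\sum f_js_ja_3a_4+f_0a_1a_2a_3a_4\Bigr)a_5\cdots a_n.
$$
This polynomial has type $[n]$, and each of its monomials has at least $n-2$ factors. Write $A=a_5\cdots a_{r+2}$, a product of $r-2$ variables. The system consists of
$$
F_1^{[k]},\dots,F_m^{[k]},\qquad G_1^{[r+2]},\dots,G_l^{[r+2]},
$$
together with
\begin{equation}\label{links}
(s_ja_3-t_ja_2)A,\qquad(t_ja_4-u_ja_1)A,\qquad(s_1-a_0a_2)a_3A,
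\end{equation}
for $1\le j\le p$. It has order at least $r$. The polynomials (\ref{links}) have types with $r+1$ elements, and the $G_i^{[r+2]}$ only occur when $r+2<k$. So the only polynomials of type $[k]$ are the $F_i^{[k]}$.

An assignment annihilates (\ref{links}) if and only if there is $z\in R^p$ with $z_1=c$ such that
$$
\psi(s_j)=z_je_1e_2,\qquad\psi(t_j)=z_je_1e_3,\qquad\psi(u_j)=z_je_3e_4
$$
for all $j$. For such an assignment $\psi(f^{[n]})=f(z)\,e_{[n]}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{sullivan}
Given a typed system over $\bq$ of order at least $r\ge2$, there are a DGL model of an elliptic space and classes $x_0,\dots,x_k\in H$ such that $\ell_j=0$ for $j<r$, $H_{N-2}\cong\bq^m$, and
$$
[x_1+cx_0,x_2,\dots,x_k]_W=\Sigma_c(\bq)\qquad\text{for all }c\in\bq.
$$
\end{lemma}

\begin{proof}
We may assume $r\le N$. Let $(\Lambda V,d)$ have the variables $v$ as even generators, with $dv=0$, and odd generators $w_\nu$, $w_v$ with
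$$
|w_\nu|=n_{I_\nu}-1,\qquad dw_\nu=\kappa_\nu,\qquad dw_v=v^N.
$$
This is a minimal Sullivan algebra with $dV\subset\Lambda^{\ge r}V$. Its cohomology is a finitely generated module over the finite dimensional ring $\bq[v]/(v^N)$, where $v$ runs over the variables, so it is elliptic. The $w_v$ have degree greater than $N$. Hence $w_1,\dots,w_m$ form a basis of $V^{N-1}$.

Let $sx_i$ be dual to $a_i$. A morphism of graded algebras $\Lambda V\to H^*(T;\bq)$ kills the odd generators and takes each $v$ to a multiple of $e_{J(v)}$. It restricts to the classes $x_1+cx_0,x_2,\dots,x_k$ exactly when it is an assignment with parameter $c$. As $H^{\ge N}(T)=0$, it commutes with differentials exactly when this assignment is admissible. The dual form of Proposition \ref{formula} now gives the result, with the global sign absorbed in the identification $H_{N-2}\cong\bq^m$.
\end{proof}

\begin{theorem}\label{rational}
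Let $2\le r\le k$. The $k$th order Whitehead products in DGL's with $\ell_j=0$ for $j<r$ are exactly the sets listed in Theorem \ref{A}. Each of these sets occurs in a model of an elliptic space.
\end{theorem}

\begin{proof}
Fix $y_{\{i\}}=sx_i$, and regard the coordinates of the $y_J$ with $|J|\ge2$ as unknowns. There are finitely many of them. Only partitions with $j\ge r$ blocks contribute to (\ref{R}), and such a partition of $I$ has at most $|I|-j$ blocks with more than one element. Therefore $R_I=0$ if $|I|<r$, and otherwise
$$
\deg R_I\le|I|-r.
$$
So the equations in Proposition \ref{formula} have degree at most $k-r-1$, and the map $R_{[k]}$ has degree at most $k-r$.

If $k=r$, there are no equations and $R_{[k]}$ is constant. If $k=r+1$, the equations are constant and $R_{[k]}$ is affine. If $k=r+2$, the equations define an affine subspace, possibly empty, and $R_{[k]}$ has degree at most two. In every case the product is the image of the rational points of an affine variety under a polynomial map, so it is Diophantine. This shows that only the listed sets occur.

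For the converse, by Lemma \ref{sullivan} it suffices to obtain each set as $\Sigma_0(\bq)$ for a typed system of order at least $r$.

For $k=r$, the point $\lambda\in\bq^m$ is given by $\kappa_\nu=\lambda_\nu a_1\cdots a_k$. For $k>r$, the empty set is given by any system that includes $a_1\cdots a_r$, a polynomial of proper type which no assignment annihilates.

For $k=r+1$, take variables $s_j$ of type $\{1,2\}$. The image of the affine map with components $\sum_jf_{\nu j}z_j+f_{\nu0}$ is given by
$$
\kappa_\nu=\Bigl(\sum_jf_{\nu j}s_j+f_{\nu0}a_1a_2\Bigr)a_3\cdots a_k.
$$

For $k=r+2$, apply Lemma \ref{encoding} to the given quadratic map, after adding a variable $z_1$ on which it does not depend. For $k\ge r+3$, Skolem's reduction writes any Diophantine set as $\{F(z)\mid G(z)=0\}$, with $F$ a coordinate projection and $G$ of degree at most two. Lemma \ref{encoding} applies in the same way.
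\end{proof}

When $k=r+1$ and the product is defined, setting all the unknowns equal to zero yields the element $\pm\ell_k(x_1,\dots,x_k)$. This recovers the theorem of \cite{BBMM} quoted in the introduction.

\begin{corollary}\label{h10}
Fix $2\le r\le k$. Take as input a finite dimensional, positively graded $L_\infty$-algebra with $\ell_j=0$ for $j<r$, and classes $x_1,\dots,x_k$.
\begin{itemize}
\item[\rm(i)] Deciding whether $[x_1,\dots,x_k]_W$ is trivial is a linear problem if $k\le r+1$. It is computably equivalent to Hilbert's tenth problem over $\bq$ if $k\ge r+2$.
\item[\rm(ii)] Deciding whether it is defined is a linear problem if $k\le r+2$. It is computably equivalent to Hilbert's tenth problem over $\bq$ if $k\ge r+3$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{formula} turns both questions into polynomial systems over $\bq$. By the degree bounds above, these systems are linear in the stated ranges.

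Conversely, reduce a given system to degree two and add an unused variable $z_1$. In Lemma \ref{encoding}, take this system as $F$ for (i), and as $G$ for (ii). Then $0\in\Sigma_0(\bq)$, respectively $\Sigma_0(\bq)\neq\emptyset$, if and only if the system has a rational solution. The constructions in Lemmas \ref{encoding} and \ref{sullivan} are effective.
\end{proof}

We now pass to integral homotopy groups. The variables will become components of Chern characters on Grassmannians, and the equations will be imposed by passing to flag bundles.

\begin{theorem}\label{variety}
Given a typed system over $\bz$ of order at least two, there are a simply connected smooth complex projective variety $X$, classes $x_0\in\pi_{n_1}(X)$ and $x_i\in\pi_{n_i}(X)$ for $1\le i\le k$, and an injective homomorphism $\iota\colon\bz^m\to\pi_{N-1}(X)$ such that
$$
[x_1+cx_0,x_2,\dots,x_k]_W=\iota\bigl(\Sigma_c(\bz)\bigr)\qquad\text{for all }c\in\bz.
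$$
\end{theorem}

\begin{proof}
\emph{Step 1: the variety.} Fix $q>N$. Let $B$ be a product of copies of the Grassmannian $\Gr_q(\mathbb C^{2q})$, one for each variable $v$. Let $\gamma_v$ be the tautological bundle of the corresponding factor, and let $\alpha_v\in H^{|v|}(B;\bq)$ be the component of $\ch\gamma_v$ in degree $|v|$.

The Adams operations of $\gamma_v$ are classes in the Grothendieck ring $K_0(B)$ of algebraic vector bundles. Their Chern characters are $\sum_d j^d\ch_d\gamma_v$, for $j\ge1$. By a Vandermonde argument, $\alpha_v$ lies in the subring $\ch(K_0(B))\otimes\bq$. Hence there are an integer $\mu\ge1$ and algebraic vector bundles $E_\nu^+$, $E_\nu^-$ such that
$$
\ch E_\nu^+-\ch E_\nu^-=\mu\,\kappa_\nu(\alpha),\qquad1\le\nu\le b.
$$
In particular $E_\nu^+$ and $E_\nu^-$ have the same rank.

Choose a line bundle $\mathcal O(1)$, with first Chern class $h$, such that every $(E_\nu^-)^*\otimes\mathcal O(1)$ is generated by its global sections. For some $\rho>N$, each $E_\nu^-$ is then a subbundle of $\mathcal O(1)^{\oplus\rho}$. The algebraic vector bundle
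$$
E_\nu=E_\nu^+\oplus\bigl(\mathcal O(1)^{\oplus\rho}/E_\nu^-\bigr)
$$
has rank $\rho$ and Chern character $\rho\exp(h)+\mu\kappa_\nu(\alpha)$. Therefore, for any map $f\colon Z\to B$ with $H^2(Z;\bq)=0$,
\begin{equation}\label{chern}
\ch f^*E_\nu=\rho+\mu\,\kappa_\nu(f^*\alpha).
\end{equation}

Let $X$ be the fibre product over $B$ of the bundles of complete flags in $E_1,\dots,E_b$. This is a simply connected smooth projective variety. Let $Y$ be the fibre product of their bundles of unitary frames. Then $Y\to B$ is a principal bundle with group $\Gamma=U(\rho)^b$, and $Y\to X$ is a principal torus bundle. A based map from a $2$-connected complex to $X$ lifts to $Y$, uniquely up to homotopy. Since $W$, $T$ and $S^{N-1}$ are $2$-connected, we may compute the Whitehead products in $Y$.

\medskip
\emph{Step 2: the homotopy classes.} The map $\Gr_q(\mathbb C^{2q})\to BU$ is $(2q+1)$-connected. So $\pi_{N-1}(B)=0$. Moreover, by (\ref{bott}), for $Z$ equal to $W$, $T$, $P$ or an even sphere of dimension at most $N$, the based homotopy classes of maps $f\colon Z\to B$ correspond bijectively to the families
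$$
\beta_v(f)=\ch f^*\gamma_v-q\in\widetilde H^*(Z;\bz).
$$
The class $f^*\alpha_v$ is the component of $\beta_v(f)$ in degree $|v|$.

Let $j$ be even with $4\le j\le N$. The $\kappa_\nu$ have no linear terms, so by (\ref{chern}) all the $E_\nu$ pull back to trivial bundles under any map $S^j\to B$. Thus the connecting map $\pi_j(B)\to\pi_{j-1}(\Gamma)$ is zero. Also $\pi_j(\Gamma)=0$, by Bott periodicity. It follows that $\pi_j(Y)\to\pi_j(B)$ is an isomorphism, and that the inclusion of the fibre induces an isomorphism
\begin{equation}\label{fibre}
\bz^b=\pi_{N-1}(\Gamma)\stackrel{\cong}{\longrightarrow}\pi_{N-1}(Y).
\end{equation}
Here $\pi_{N-1}(U(\rho))=\widetilde K(S^N)$ is identified with $\bz$ by means of (\ref{bott}).

For $0\le i\le k$, let $x_i\in\pi_{|a_i|}(Y)\cong\pi_{|a_i|}(B)$ be the class for which $\beta_{a_i}$ is the standard generator and all the other $\beta_v$ vanish.

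\medskip
\emph{Step 3: the extensions.} Let $g\colon T\to Y$ extend the classes $x_1+cx_0,x_2,\dots,x_k$. Since $\pi_{N-1}(B)=0$, its projection to $B$ extends to a map $f\colon P\to B$. Put $\psi(v)=f^*\alpha_v$. This class is integral, so it lies in $H^{|v|}(P;\bz)=\bz\,e_{J(v)}$. Restriction to $W$ shows that $\psi(a_i)=e_i$ for $i\ge1$ and $\psi(a_0)=ce_1$. Hence $\psi$ is an assignment with parameter $c$.

The map $g$ trivializes each $f^*E_\nu$ over $T$. By (\ref{chern}), $\psi(\kappa_\nu)$ therefore restricts to zero on $T$. So $\psi$ is admissible.

Conversely, given an admissible assignment $\psi$ with parameter $c$, choose $f\colon P\to B$ with $\beta_v(f)=\psi(v)$ for all $v$. By (\ref{chern}) each $f^*E_\nu$ is trivial over $T$, so $f|_T$ lifts to a map $g\colon T\to Y$. Since $\pi_{n_i}(Y)\to\pi_{n_i}(B)$ is injective, $g$ restricts on $W$ to the required classes. Thus every admissible assignment arises from an extension $g$.

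\medskip
\emph{Step 4: the value of $g\circ\omega$.} Let $g$, $f$ and $\psi$ be as in Step 3, and let $\chi\colon D^N\to P$ be the characteristic map of the top cell. Choose a lift $\tilde g\colon D^N\to Y$ of $f\chi$ which agrees with $g\omega$ at the base point of $S^{N-1}$. On $S^{N-1}$ we can then write
$$
g\omega=\tilde g\cdot\tau
$$
for a based map $\tau\colon S^{N-1}\to\Gamma$. Contracting $D^N$ to the base point shows that $g\omega$ is the image of $\tau$ under (\ref{fibre}).

On the other hand, the trivialization $g$ makes each $f^*E_\nu$ descend to a bundle over $P/T=S^N$, whose clutching function is the $\nu$th component of $\tau$. Up to a sign independent of $\nu$, this component is therefore the coefficient of $e_{[k]}$ in $\ch f^*E_\nu$. By (\ref{chern}) it equals $\mu$ times the coefficient of $e_{[k]}$ in $\psi(\kappa_\nu)$, and it is zero for $\nu>m$.

Define $\iota$ as $\pm\mu$ times the inclusion of the first $m$ coordinates in (\ref{fibre}). Then $g\omega$ is the image under $\iota$ of the value of $\psi$. Together with Step 3, this proves the theorem.
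\end{proof}

\begin{corollary}\label{universal}
Theorem \ref{B} holds. Conversely, if $X$ is a finite simply connected complex, the preimage of a Whitehead product under any homomorphism $\iota\colon\bz^m\to\pi_{N-1}(X)$ is recursively enumerable.
\end{corollary}

\begin{proof}
Let $\mathcal E\subset\bz\times\bz^m$ be a universal recursively enumerable set. Its slices $\mathcal E_c$, $c\in\bz$, are exactly the recursively enumerable subsets of $\bz^m$. By the two facts recalled in Section 2,
$$
\mathcal E=\{(z_1,F(z))\mid z\in\bz^p,\ G(z)=0\},
$$
with $F$ a coordinate projection and $G$ of degree at most two. Lemma \ref{encoding} with $r=2$ gives a typed system with $\Sigma_c(\bz)=\mathcal E_c$. Now apply Theorem \ref{variety}.

For the converse, $\iota(z)$ belongs to $[x_1,\dots,x_k]_W$ if and only if the map $W\vee S^{N-1}\to X$ given by the $x_i$ and $\iota(z)$ extends over the reduced mapping cylinder of $\omega$. By simplicial approximation, if an extension exists it is found by a search through simplicial maps defined on successive subdivisions.
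\end{proof}

\begin{corollary}\label{undecidable}
For $k=4$ and for $k=5$ there are a simply connected smooth projective variety and homotopy classes $x_0,\dots,x_k$ in it for which the following hold, respectively.
\begin{itemize}
\item[\rm(i)] The product $[x_1+cx_0,x_2,x_3,x_4]_W$ is defined for every $c\in\bz$, but no algorithm decides for which $c$ it is trivial.
\item[\rm(ii)] No algorithm decides for which $c\in\bz$ the product $[x_1+cx_0,x_2,\dots,x_5]_W$ is defined.
\end{itemize}
\end{corollary}

\begin{proof}
Write a recursively enumerable, nonrecursive subset of $\bz$ as the set of first coordinates of the integer zeros of a polynomial map of degree at most two. In Lemma \ref{encoding}, with $r=2$, take this map as $F$ for (i) and as $G$ for (ii). Then apply Theorem \ref{variety}.
\end{proof}

In \cite{BBMM}, a Whitehead product is detected by $\ell_k$ after adapting the transfer to it. Our last example shows that the transfer really has to change with the classes.

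\begin{example}
Take $k=4$, variables $s,t,u$ of types $\{1,2\}$, $\{1,3\}$, $\{3,4\}$, and the polynomials
$$
su,\qquad sa_3-ta_2,\qquad ta_4-ua_1,\qquad(s-a_0a_2)a_3.
$$
This is the system of Lemma \ref{encoding} for $F(z)=z^2$. By Lemma \ref{sullivan} there is a model of an elliptic space, with $H_{N-2}=\bq\,y$, in which
$$
[x_1+cx_0,x_2,x_3,x_4]_W=\{c^2y\}\qquad\text{for all }c\in\bq.
$$
Each of these products is defined and has no indeterminacy. However, for any transferred structure, $\ell_4(x_1+cx_0,x_2,x_3,x_4)$ is an affine function of $c$. It therefore equals $\pm c^2y$ for at most four values of $c$.

Multiplying the four polynomials by $a_5\cdots a_{r+2}$ gives the same phenomenon in order $r+2$, with $\ell_j=0$ for $j<r$.
\end{example}

\begin{remark}
Proposition \ref{formula} holds, with the same proof, over any field of characteristic zero. The polynomial $(z^2-13)(z^2-17)(z^2-221)$ has a root in $\mathbb R$ and in every $\bq_p$, but none in $\bq$. Reducing it to a quadratic system and applying Lemmas \ref{encoding} and \ref{sullivan}, we obtain a fourth order Whitehead product which is nontrivial over $\bq$ and becomes trivial over every completion of $\bq$. Milivojevi\'c \cite{Mil} showed that the triviality of fourfold Massey products can likewise change under field extension.
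\end{remark}

\end{document}
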